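\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]

\begin{document}

\title[Bernstein Theorem for the Self-Shrinking $J$-Equation]
{An Elementary Proof of the Bernstein Theorem for the Self-Shrinking $J$-Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan and Wang \cite{PW} showed that quadratic polynomials are the only entire smooth strictly plurisubharmonic solutions of the self-shrinking $J$-equation, and extended this to a class of fully nonlinear elliptic operators. We prove both theorems, under the same hypotheses, by applying the second derivative test once to one explicit function. The argument does not pass to a limit of maximum points, and it uses neither the strong maximum principle nor any other theorem on elliptic equations.
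\end{abstract}
\maketitle

\section{Introduction}
The $J$-flow of Donaldson \cite{Donaldson} and Chen \cite{Chen} arose from the study of moment maps and of the Mabuchi energy in K\"ahler geometry. On $\mathbb C^n$ with the flat background metric it reads $\partial_tv=-\tr\big((\partial\bar\partial v)^{-1}\big)$. A solution of the form $v(x,t)=-tu(x/\sqrt{-t})$ is called self-shrinking. This note gives an elementary proof of the recent Bernstein theorem for the profile $u$.

We regard $\mathbb C^n$ as $\mathbb R^{2n}$ through $z^i=x^i+\sqrt{-1}\,x^{n+i}$. The real gradient and Hessian are written $Du$ and $D^2u$, and $\partial\bar\partial u$ stands for the Hermitian matrix $(u_{i\bar j})$.

\begin{thm}[{Pan--Wang \cite[Theorem 1.1]{PW}}]\label{Jthm}
If a smooth function $u:\mathbb C^n\to\mathbb R$ satisfies $\partial\bar\partial u>0$ and
\[
-\tr\big((\partial\bar\partial u)^{-1}\big)=\frac12x\cdot Du-u,
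\]
then it is a quadratic polynomial.
\end{thm}

Han--Jin \cite{HJ} had reached this conclusion assuming a lower bound of order $1/|x|$ for $\partial\bar\partial u$ near infinity. The analogue for strictly convex functions on $\mathbb R^n$ is due to Huang--Ou--Wang \cite{HOW}.

Pan and Wang isolated three properties of the operator that suffice for rigidity. Let $U$ be an open set in the space $\sym(n)$ of real symmetric matrices, let $F\in C^1(U)$, and let $DF(B)\in\sym(n)$ be the gradient of $F$ with respect to the trace inner product. The properties are that, for all $B\in U$,
\begin{itemize}
\item[(i)] $DF(B)$ is positive definite;
\item[(ii)] $F(B)\le c$, where $c$ is a fixed constant;
\item[(iii)] $\tr DF(B)\le G(F(B))$, where $G:(-\infty,c]\to[0,\infty)$ is a fixed continuous function.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.2]{PW}}]\label{Gthm}
Under \textup{(i)--(iii)}, every $u\in C^3(\mathbb R^n)$ whose Hessian takes values in $U$ and which solves
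\begin{equation}\label{Geq}
F(D^2u)=\frac12x\cdot Du-u
\end{equation}
is a quadratic polynomial.
\end{thm}

Theorem \ref{Gthm} also covers the adjacent inverse Hessian quotients. Write $\sigma_j$ for the elementary symmetric polynomial of degree $j$ in $\lambda\in\mathbb R^n$, with $\sigma_0=1$, and $\Gamma_k$ for the cone on which $\sigma_1,\dots,\sigma_k$ are positive.

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.4]{PW}}]\label{Qthm}
Fix $1\le k\le n$. Let $u$ be a smooth real function on $\mathbb C^n$ or on $\mathbb R^n$, and let $\lambda$ be the vector of eigenvalues of $\partial\bar\partial u$ or of $D^2u$, respectively. If $\lambda\in\Gamma_k$ and
\[
-\frac{\sigma_{k-1}(\lambda)}{\sigma_k(\lambda)}=\frac12x\cdot Du-u
\]
everywhere, then $u$ is a quadratic polynomial.
\end{thm}

The existing approach goes back to the work of Chau--Chen--Yuan \cite{CCY} on Lagrangian self-shrinkers. They found that $\phi=\frac12x\cdot Du-u$ solves a linear equation $\mathcal L\phi=0$, and that $u$ is quadratic as soon as $\phi$ is constant. Constancy is then proved in two stages. A family of barriers shows that $\phi$ attains its supremum, and Hopf's strong maximum principle is applied at the resulting point. The same two stages appear in \cite{LXY,PW}, and in the Liouville theorems of Bardi--Cesaroni \cite{BC}.

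The shortest earlier proof of Theorem \ref{Gthm} that we know of is the one indicated in \cite[Remark 4.1]{PW}. It takes a maximum point $y_\varepsilon$ of $\phi-\varepsilon|x|^2$ for each $\varepsilon>0$ and applies the second derivative test there. Three further steps follow:
\begin{itemize}
\item[(a)] bound $y_\varepsilon$ independently of $\varepsilon$;
\item[(b)] let $\varepsilon\to0$ along a subsequence to obtain a maximum point of $\phi$;
\item[(c)] apply the strong maximum principle, whose proof is a second barrier argument \cite[Lemma 3.4 and Theorem 3.5]{GT}.
\end{itemize}

Our proof ends at the second derivative test and never asks whether $\phi$ attains its supremum. If $\phi$ is not constant, some nonempty superlevel set $S$ of $\phi$ misses a point $p$. We center the penalty at $p$, so that its only critical point lies outside $S$. It can then be made a strict supersolution on \emph{all} of $S$, whereas $|x|^2$ is known to be one only far out in $S$. A single penalized maximum lying in $S$ is therefore a contradiction. Steps (a)--(c) disappear, at the price of one extra term in the Hessian of the penalty and the choice of its coefficient.

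The ingredients have earlier sources. The equation for $\phi$ and the passage from $\phi$ to $u$ are from \cite{CCY}. We follow \cite{PW} in penalizing $\phi$, and in observing that the coefficients need to be controlled only where $\phi$ is bounded below. Using a large radial second derivative to fix the sign of a barrier is Hopf's device. Radial supersolutions defined by integrating an exponential are familiar from the recurrence tests for diffusions of Khas'minskii \cite{K} and Bhattacharya \cite{B}. The contribution here is the observation that one such function does the work of both stages.

{\it Organization.} Section \ref{proof} contains the proof of Theorem \ref{Gthm}. Section \ref{verification} checks (i)--(iii) for the operators in Theorems \ref{Jthm} and \ref{Qthm}. The separate result of \cite{PW} on proper solutions for non-adjacent quotients is not considered.

\section{Proof of Theorem \ref{Gthm}}\label{proof}

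\subsection{The linear equation for $\phi$}
Let $\phi\in C^2(\mathbb R^n)$ be the right-hand side of \eqref{Geq}, and let $A=(a^{ij})=DF(D^2u)$. The matrix $A$ is continuous in $x$ and positive definite. Differentiating the right-hand side of \eqref{Geq} twice and the left-hand side once, we find, with summation over repeated indices,
\begin{equation}\label{derivatives}
\phi_{ij}=\frac12x^ku_{ijk},\qquad \phi_k=a^{ij}u_{ijk}.
\end{equation}
Hence
\begin{equation}\label{Lphi}
\mathcal L\phi=0,\qquad\text{where}\quad \mathcal L=a^{ij}\partial_{ij}-\frac12x\cdot D.
\end{equation}

\subsection{A barrier on a superlevel set}
Suppose that $\phi$ is not constant, say $\phi(p)<m<\phi(q)$, and let $S=\{\phi\ge m\}$. Write $\xi=x-p$ and $s=1+|\xi|^2$. For $N>0$ define
\[
\psi(x)=\int_1^{s}e^{N/t}\,dt.
\]
This function is smooth on $\mathbb R^n$, with $\psi\ge|\xi|^2$ and $D\psi=2e^{N/s}\xi$. Thus
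\begin{equation}\label{Lpsi}
e^{-N/s}\mathcal L\psi=\big(2\tr A-x\cdot\xi\big)-N\,\frac{4A\xi\cdot\xi}{s^2}.
\end{equation}
On the closed set $S$, conditions (ii) and (iii) give $\tr A\le\max_{[m,c]}G$. Since $x\cdot\xi\to+\infty$ as $|x|\to\infty$, the term in parentheses is negative on $S$ outside a compact set $E\subset S$. The fraction is continuous, and it is positive on $S$ because $p\notin S$. It therefore has a positive lower bound on $E$, and we can fix $N$ so large that
\begin{equation}\label{strict}
\mathcal L\psi<0\qquad\text{on }S.
\end{equation}

\subsection{The contradiction and the quadraticity of $u$}
Fix $\varepsilon>0$ with $\phi(q)-\varepsilon\psi(q)\ge m$. Since $\phi-\varepsilon\psi\le c-\varepsilon|\xi|^2$, the function $\phi-\varepsilon\psi$ attains its maximum over $\mathbb R^n$ at some point $y$. The maximum is at least $m$ and $\psi\ge0$, so $y\in S$. At $y$ the gradient of $\phi-\varepsilon\psi$ vanishes and its Hessian is negative semidefinite. With \eqref{Lphi} and \eqref{strict}, this gives
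\[
0\ge\mathcal L(\phi-\varepsilon\psi)(y)=-\varepsilon\,\mathcal L\psi(y)>0,
\]
a contradiction.

So $\phi$ is constant. The first identity in \eqref{derivatives} now shows that $\frac{d}{dt}D^2u(tx)=0$ for $t>0$. By continuity $D^2u(x)=D^2u(0)$ for every $x$, which proves the theorem. \qed

\section{Verification for the $J$-operator and for $-\sigma_{k-1}/\sigma_k$}\label{verification}

For $B\in\sym(2n)$, let $B^{\mathbb C}$ be the complex Hessian of $x\mapsto\frac12Bx\cdot x$. The map $B\mapsto B^{\mathbb C}$ is linear and sends $D^2u$ to $\partial\bar\partial u$. Differentiating $\frac12|x|^2$, and $\frac12(\eta\cdot x)^2$ for $0\ne\eta\in\mathbb R^{2n}$, gives
\begin{equation}\label{directions}
(I_{2n})^{\mathbb C}=\frac12I_n,\qquad(\eta\eta^{\mathrm T})^{\mathbb C}=\zeta\zeta^*,
\end{equation}
where $\zeta\neq0$ has entries $\zeta_i=\frac12(\eta^i-\sqrt{-1}\,\eta^{n+i})$. Below we write $Q=B^{\mathbb C}$.

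\subsection{The $J$-operator}
Take $F(B)=-\tr Q^{-1}$ on the open set $U=\{B: Q>0\}$. Its derivative in a direction $K\in\sym(2n)$ is $\tr(Q^{-1}K^{\mathbb C}Q^{-1})$. The two directions in \eqref{directions} yield
\[
DF(B)\eta\cdot\eta=|Q^{-1}\zeta|^2>0,\qquad
\tr DF(B)=\frac12\tr Q^{-2}\le\frac12F(B)^2.
\]
As $F<0$, conditions (i)--(iii) hold with $c=0$ and $G(t)=t^2/2$. Theorem \ref{Gthm} on $\mathbb R^{2n}$ gives Theorem \ref{Jthm}. \qed

\subsection{Adjacent inverse Hessian quotients}
This computation is essentially that of \cite[Section 3.2]{PW}, and is needed only for Theorem \ref{Qthm}. Let $\sigma_{j,i}$ be $\sigma_j$ evaluated with $\lambda_i$ replaced by $0$, and put $\sigma_{-1,i}=0$. We use two classical facts; see \cite{LT}. First, $\sigma_{j,i}>0$ on $\Gamma_k$ for $0\le j<k$. Second, Newton's inequality gives $\sigma_{k,i}\sigma_{k-2,i}\le\frac{k-1}{k}\sigma_{k-1,i}^2$.

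Let $f=-\sigma_{k-1}/\sigma_k$ on $\Gamma_k$, and $f_i=\partial f/\partial\lambda_i$. Since $\sigma_j=\sigma_{j,i}+\lambda_i\sigma_{j-1,i}$ for each $i$,
\[
\sigma_k^2f_i=\sigma_{k-1}\sigma_{k-1,i}-\sigma_k\sigma_{k-2,i}
=\sigma_{k-1,i}^2-\sigma_{k,i}\sigma_{k-2,i}>0.
\]
Dropping the term $-\sigma_k\sigma_{k-2,i}\le0$ and using $\sum_i\sigma_{k-1,i}=(n-k+1)\sigma_{k-1}$, we also get $\sum_if_i\le nf^2$.

Now take $F(B)=f(\lambda(Q))$ on $U=\{B:\lambda(Q)\in\Gamma_k\}$. This is a negative rational function of $B$ whose denominator does not vanish on $U$. If $e_1,\dots,e_n$ is an orthonormal eigenbasis of $Q$, the derivative of $F$ in the direction $K$ is $\sum_if_i\,e_i^*K^{\mathbb C}e_i$. By \eqref{directions},
\[
DF(B)\eta\cdot\eta=\sum_if_i|e_i^*\zeta|^2>0,\qquad
\tr DF(B)=\frac12\sum_if_i\le nF(B)^2.
\]
In the real case the same formulas hold with $Q=B\in\sym(n)$ and $\zeta=\eta$, and without the factor $\frac12$. In both cases (i)--(iii) hold with $c=0$ and $G(t)=nt^2$, so Theorem \ref{Qthm} follows from Theorem \ref{Gthm}. \qed

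\end{document}
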